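# Visible Faces of a Terrain: An Almost Linear Algorithm and a Matching Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of reporting the faces of a polyhedral terrain that can be seen from a given viewpoint. The known exact methods construct the visibility map and therefore need quadratic time in the worst case.

First, we give a deterministic algorithm that solves the problem for a terrain with $n$ faces in $O\big(n\,2^{\sqrt{2\log n}}\log^4 n\big)=n^{1+o(1)}$ time.

Next, we show that the unusual factor in this bound is unavoidable for algorithms that access the heights only through the standard comparisons of lines and their intersection points. Every such algorithm, even a randomized one, needs $\Omega\big(n\,2^{\sqrt{2\log n}}/\sqrt{\log n}\big)$ comparisons. Our algorithm is of this kind, so the complexity of the problem in this model is determined up to a polylogarithmic factor.

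## 1 Introduction

In this paper we ask which faces of a terrain an observer can see. The answer is a list of at most $n$ faces. The usual way to obtain it is to compute the visibility map, which describes the exact shape of all visible parts. But a row of narrow peaks in front of many long ridges already gives a map of size $\Theta(n^2)$. To our knowledge, no algorithm with subquadratic worst-case running time was known for listing or counting the visible faces.

### 1.1 Problem description

A *terrain* is the graph of a continuous function on a convex polygon in the $xy$-plane that is affine on each triangle of a given triangulation. Its *faces*, *edges* and *vertices* lie over those of the triangulation. The *viewpoint* is a point that is not on or below the terrain. We also allow the *standard view*, in which the viewpoint is at $y=-\infty$ and the lines of sight are parallel to the $y$-axis.

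A point of the terrain is *visible* if the open line of sight to it contains no point on or below the terrain. A face is *visible* if its visible part has positive area. The task is to report all visible faces. Running times refer to the real RAM, and we do not assume general position. Logarithms are binary, and $\alpha$ denotes the inverse Ackermann function.

For the lower bound we use the following model. In the standard view, the *image* of a point $(x,y,z)$ is $(x,z)$. If the endpoints of an edge have different abscissae, its image spans a *line*, which we regard as an affine function of $x$. An *event* is the abscissa of a vertex or of the intersection point of two non-parallel lines. A *comparison* returns the order ($<$, $=$ or $>$) of

- two events,
- the slopes of two lines, or
- the values of two lines at an event.

A *comparison algorithm* knows the triangulation, including all $x$- and $y$-coordinates, but learns about the heights only through comparisons. These are the usual primitives of plane sweeps and envelope computations, and they suffice to construct the visibility map.

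### 1.2 Outline and contributions

First, in Section 2, we pass to a planar problem: given a sequence of segments, find those that rise above the upper envelope of their predecessors. We also introduce witnesses, which are points on or above such envelopes.

Next, in Section 3, we solve the problem in $O\big(n\,2^{\sqrt{2\log n}}\log^4 n\big)$ time (Theorem 11). We write the envelope of each prefix as the maximum of about $\sqrt{2\log n}$ stored envelopes. A segment may rise above each of these without rising above their maximum, so they cannot be searched independently. The main step is to construct a small set of witnesses with which a search branches only two ways per stored envelope.

In Section 4 we prove that comparison algorithms need $\Omega\big(n\,2^{\sqrt{2\log n}}/\sqrt{\log n}\big)$ comparisons (Theorem 16). In particular, no such algorithm runs in $n\log^{O(1)}n$ time, and the constant $2$ under the square root is best possible for them.

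### 1.3 Related work

The visibility map of $n$ disjoint triangles can be computed in $O(n^2)$ time [15]. For terrains, Reif and Sen [16] gave an $O((n+k)\log n\log\log n)$ algorithm, where $k$ is the size of the map. Katz, Overmars and Sharir [13] improved this to $O((n\alpha(n)+k)\log n)$. Cole and Sharir [5] showed how to find the face hit by a given line of sight in logarithmic time. This does not tell us which lines of sight to try.

Grove, Murali and Vitter [10] proposed to report only the visible objects of a scene, in time independent of $k$. They achieved $O(n\log^2 n)$ for axis-parallel rectangles, which Kitsios et al. [14] improved to $O(n\log n)$. For terrains, Alipour, Ghodsi, Güdükbay and Golkari [1] gave an algorithm that approximates the number of visible faces. For general scenes of triangles, deciding the visibility of a single triangle is already 3SUM-hard [9]. Although the 3SUM hypothesis has recently been refuted, Fischer [8] observed that this problem still needs $n^{2-o(1)}$ time under a hypothesis on detecting arithmetic progressions.

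We use several known techniques. Decomposing every prefix of a sequence into few precomputed blocks goes back to Bentley and Saxe [3]. Blauth et al. [4] apply a multi-level decomposition of this kind to compositions of piecewise linear functions. We apply it to their maxima, with block ratios that vary from level to level. We also use the kinetic tournament of Basch, Guibas and Hershberger [2]. Our lower bound follows the adversary method of Erickson and Seidel [7], in which an input has many triples whose orientations can be changed one at a time. The input itself is built by digit reversal, as in the van der Corput sequence [6].

## 2 Horizons

We regard a closed non-vertical segment in the $xz$-plane as a function of $x$ that equals $-\infty$ outside its $x$-range.

**Definition 1.** The *horizons* of a sequence $s_1,\dots,s_n$ of segments are the functions $U_t:=\max\{s_1,\dots,s_t\}$ for $0\le t\le n$, where $U_0\equiv-\infty$. The segment $s_j$ is *visible* if $s_j(x)>U_{j-1}(x)$ for some $x$ in the interior of its $x$-range.

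Lines and events are defined for segments as in Section 1.1, with endpoints in the role of vertices. An *interval* is always an open interval between two events. Horizons are upper semicontinuous, so $\{x:\ell(x)>U_t(x)\}$ is open for every line $\ell$.

The upper envelope of $m$ segments has $O(m\alpha(m))$ pieces [12]. Divide and conquer computes it in $O(m\alpha(m)\log m)$ time using only comparisons.

### 2.1 From terrains to segments

Call an edge of a face a *far edge* if, in the $xy$-projection, lines of sight leave the face through it. The following reduction is standard.

**Proposition 2.** *Finding the visible faces of a terrain with $n$ faces reduces in $O(n\log n)$ time to finding the visible segments in at most four sequences of $O(n)$ segments. In the standard view the reduction does not inspect the heights.*

*Proof.* Consider the standard view, and discard the edges on which $x$ is constant. The $xy$-projections of the other edges do not cross. Hence they can be numbered in $O(n\log n)$ time so that every line parallel to the $y$-axis meets their relative interiors in increasing order [11]. Let $s_j$ be the image of the $j$-th edge.

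If $x$ is not the abscissa of a vertex, the cross-section of the terrain at $x$ is a polygonal chain whose corners lie on edges of increasing index. A link of this chain has a visible interior point if and only if its far corner is higher than all preceding corners. If the far corner lies on the $j$-th edge, this means $s_j(x)>U_{j-1}(x)$. The inequality persists under small changes of $x$, and so it yields a visible region of positive area. Thus a face is visible if and only if the image of one of its far edges is visible.

Now let the viewpoint be the origin. We treat the wedge $|x|\le y$ and its three rotated copies separately. Discard the edges whose $xy$-projection is collinear with the origin, clip the others to the wedge, and apply the map $(x,y,z)\mapsto(x/y,-1/y,z/y)$. It preserves segments and vertical order, and it makes the lines of sight parallel to the $y$-axis. A link that starts vertically below the viewpoint becomes a ray ascending from $z=-\infty$. So the same argument applies. ∎

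### 2.2 Basic operations

Fix $s_1,\dots,s_n$ with $n\ge2$. A *query* $(t,\ell,I)$ consists of an index $0\le t\le n$, a line and an interval. Its *solution set* is the open set
$$S(t,\ell,I):=\{x\in I:\ell(x)>U_t(x)\}.$$

Since horizons can jump, we give each event $\xi$ two *positions* $\xi^-<\xi^+$. The value of a function at a position is the corresponding one-sided limit. The positions in an interval $(a,b)$ are those from $a^+$ to $b^-$.

**Definition 3.** A *witness* is a pair $(\xi^\pm,z)$, where $z$ is $-\infty$ or the value of a line at $\xi$. It *confirms* the query $(t,\ell,I)$ if its position is in $I$ and
$$U_t(\xi^\pm)\le z<\ell(\xi).$$
Given a set $W$ of witnesses, an interval $I$ is *$t$-certified* if every query $(t,\ell,I)$ with a non-empty solution set is confirmed by a witness in $W$.

A confirmed query always has a non-empty solution set. Our set $W$ will only grow, so certified intervals stay certified.

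**Lemma 4.** *An interval $I=(a,b)$ is $t$-certified in each of the following cases.*

1. *$t=0$ and $(a^+,-\infty)\in W$.*
2. *Up to finitely many points, $I$ is a union of $t$-certified subintervals.*
3. *$I$ is $t'$-certified and $U_t=U_{t'}$ on $I$.*
4. *There is a line $f$ with $f\le U_t$ on $I$, $f(a)=U_t(a^+)$ and $f(b)=U_t(b^-)$, and $W$ contains $(a^+,f(a))$ and $(b^-,f(b))$.*

*Proof.* Cases 1 and 3 follow from the definition. In case 2, a non-empty solution set is open and therefore meets one of the subintervals. In case 4, a line that exceeds $U_t$ somewhere in $I$ also exceeds $f$ there. Hence it exceeds $f$ at $a$ or at $b$. ∎

With every witness $(\xi^\pm,z)$ we store its *expiry*: the least $j$ with $s_j(\xi^\pm)>z$, or $\infty$ if there is none. Then $U_t(\xi^\pm)\le z$ holds exactly when $t$ is smaller than the expiry. As in [5], we build a balanced binary tree over $s_1,\dots,s_n$ and store the envelope of every subtree. This takes $O(n\alpha(n)\log n)$ time, and a descent in the tree finds an expiry in $O(\log^2 n)$ time.

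All sets of witnesses and queries below have size polynomial in $n$.

**Lemma 5.** *Given $m$ queries, we can find for each of them a leftmost confirming witness in $W$, or decide that there is none, in total time $O((|W|+m\alpha(n)\log n)\log n)$. Only comparisons are used.*

*Proof.* We sort the witnesses by position and sweep from left to right. A query is *active* while the sweep is in its interval and it has not been answered.

We maintain a kinetic tournament [2]. This is a balanced binary tree whose leaves are the queries, here sorted by $t$. Every node stores its *winner*, the active query in its subtree whose line is currently highest. Ties are broken by larger slope and then by leaf order. A priority queue holds for each node the next event at which the winners of its children change order. At an event $\xi$, we first process the witnesses at $\xi^-$, then update the tree bottom-up, and then process the witnesses at $\xi^+$.

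For a witness, the queries whose index is smaller than its expiry form $O(\log n)$ subtrees. As long as the winner of one of these passes strictly above the witness, we answer that query and deactivate it. This finds exactly the active queries that the witness confirms.

Each query is active during one contiguous part of the sweep. Thus the winners of a node with $k$ leaves trace the upper envelope of $k$ segments, and they change $O(k\alpha(k))$ times, including the changes caused by activations and deactivations. In total there are $O(m\alpha(n)\log n)$ changes. Each change and each witness costs $O(\log n)$ time. ∎

## 3 Finding the visible segments

### 3.1 Storing the horizons

Let $L:=\lceil\sqrt{2\log n}\,\rceil$ and $B_k:=2^{(L-k)(L-k+1)/2}$ for $k=0,\dots,L$. Then
$$B_0>n,\qquad B_L=1,\qquad B_{k-1}/B_k=2^{L-k+1}.$$
The *level* of $t\in\{0,\dots,n\}$ is the least $k$ such that $B_k$ divides $t$. Only $t=0$ has level $0$.

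If $t$ has level $k\ge1$, let $\pi(t)$ be the largest multiple of $B_{k-1}$ below $t$. Its level is smaller than $k$. We store the envelope $E_t:=\max\{s_{\pi(t)+1},\dots,s_t\}$, so that
$$U_t=\max\{E_t,U_{\pi(t)}\}.$$
The breakpoints of $E_t$ cut the range between the leftmost and the rightmost endpoint of all $n$ segments into intervals, the *cells of $t$*. On a cell $C$, the function $E_t$ equals a single line or $-\infty$. We call this the *floor* $f_C$. Cells and queries inherit the level of their index $t$.

**Proposition 6.** *There are $O(2^{L-k}n\alpha(n))$ cells of level $k$, and they can be computed in $O(2^{L-k}n\alpha(n)\log n)$ time.*

*Proof.* At most $n/B_k$ indices have level $k$. For each of them, $E_t$ is the envelope of at most $\min\{B_{k-1},n\}$ segments. ∎

### 3.2 Evaluating queries

If an interval $J$ is contained in a cell $C$ of $t$, then
$$S(t,\ell,J)=S\big(\pi(t),\,\ell,\,\{x\in J:\ell(x)>f_C(x)\}\big),\tag{1}$$
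and the last argument is an interval or empty. We call a query $(t,\ell,I)$ *simple* if $t=0$ or both endpoints of $I$ are endpoints of cells of $t$.

**Lemma 7.** *A query of level $k$ can be split in $O(2^k\log n)$ time into at most $2^{k+1}-1$ simple queries of level at most $k$ with disjoint intervals. Up to finitely many points, its solution set is the union of theirs.*

*Proof.* We use induction on $k$; a query of level $0$ is simple. Otherwise we locate the endpoints of $I$ among the cells of $t$. This divides $I$ into a possibly empty run of entire cells and at most two proper subintervals of cells. The run gives one simple query. By (1), each of the other parts gives at most one query of smaller level. ∎

We call $W$ *complete up to level $k$* if, for every $t\ge1$ of level at most $k$, all cells of $t$ are $t$-certified. The *weight* of a query of level $i$ is $2^i$.

**Lemma 8.** *Let $W$ be complete up to level $k$. Given queries of level at most $k$ and total weight $m$, we can compute the infimum and supremum of each solution set, or decide that it is empty, in total time $O(L(|W|+m\alpha(n)\log n)\log n)$.*

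*Proof.* By symmetry it suffices to treat the infimum. We split all queries by Lemma 7 and apply Lemma 5 to the $O(m)$ resulting simple queries. The finitely many lost points do not matter, because solution sets are open.

The solution set of a simple query with $t=0$ is its whole interval. For $t\ge1$ the interval is $t$-certified by Lemma 4(2). Hence we know which simple queries have a solution. If no part of a given query has one, its solution set is empty. Otherwise let $(t,\ell,I)$ be the leftmost part that has one. If $t=0$, the infimum is the left endpoint of $I$.

If $t\ge1$, let $C$ be the cell of $t$ containing the leftmost confirming witness. This cell contains a solution. No earlier cell in $I$ does, for it would contain a confirming witness. So we need the infimum of $S(t,\ell,C)$, which by (1) is given by a single query of smaller level.

We repeat this step for all unfinished queries simultaneously. The total weight does not increase, and there are at most $L+1$ rounds. ∎

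### 3.3 Constructing the witnesses

It remains to make $W$ complete. Within one cell, the floor may cross the older horizon $U_{\pi(t)}$ very often. However, by Lemma 4(4), two witnesses suffice for everything between the first and the last place where the floor is on top.

Let $J=(c,d)$ be contained in a cell $C$ of $t$, and let
$$Z(J):=\{x\in J:f_C(x)>U_{\pi(t)}(x)\}.$$
If $Z(J)$ is empty, then $J$ has no *core witnesses*, and its only *flank* is $J$ itself. Otherwise let $a:=\inf Z(J)$ and $b:=\sup Z(J)$. Then the *core witnesses* of $J$ are $(a^+,f_C(a))$ and $(b^-,f_C(b))$, and its *flanks* are those of $(c,a)$ and $(b,d)$ that are non-empty.

**Lemma 9.** *If $W$ contains the core witnesses of $J$ and all flanks of $J$ are $\pi(t)$-certified, then $J$ is $t$-certified.*

*Proof.* On a flank we have $U_t=U_{\pi(t)}$, so it is $t$-certified by Lemma 4(3). Suppose that $Z(J)\ne\emptyset$. On $(a,b)$ we have $U_t\ge f_C$, with equality on $Z(J)$. This open set has points arbitrarily close to $a$ and to $b$, so $U_t(a^+)=f_C(a)$ and $U_t(b^-)=f_C(b)$. Now apply cases 4 and 2 of Lemma 4. ∎

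> **Algorithm 1: Constructing a complete set of witnesses.**
>
> Start with $W=\emptyset$. For $k=1,\dots,L$, call Prepare$(t,C)$ for every $t$ of level $k$ and every cell $C$ of $t$.
>
> **Prepare$(t,C)$:**
> 1. Add the core witnesses of $C$ to $W$, and store the flanks of $C$.
> 2. Call Certify$(\pi(t),F)$ for every flank $F$ of $C$.
>
> **Certify$(t,I)$:** If $t=0$, add $((\inf I)^+,-\infty)$ to $W$. Otherwise do the following for each of the at most two cells $C$ of $t$ with $\emptyset\ne I\cap C\ne C$.
> 1. Add the core witnesses of $J:=I\cap C$ to $W$.
> 2. Call Certify$(\pi(t),F)$ for every flank $F$ of $J$ that is not a flank of $C$.

Skipping the flanks of $C$ in the last line is essential for the running time.

**Lemma 10.** *After iteration $k$ of Algorithm 1, the set $W$ is complete up to level $k$. Every call of Prepare or Certify directly makes at most two further calls.*

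*Proof.* We prove the first statement by induction on $k$, together with the following claim: after iteration $k$, any call Certify$(t,I)$ with $t$ of level at most $k$ makes $I$ a $t$-certified interval. For $k=0$ this is Lemma 4(1).

Let $t$ have level $k\ge1$. By induction, Prepare$(t,C)$ makes every flank of $C$ a $\pi(t)$-certified interval. So $C$ is $t$-certified by Lemma 9. Consider a later call Certify$(t,I)$. Every flank of a part $J=I\cap C$ is either a flank of $C$ or is passed to a recursive call. In both cases it ends up $\pi(t)$-certified. Thus $J$ is $t$-certified by Lemma 9, and so is $I$ by Lemma 4(2).

An interval has at most two flanks. For the second statement we therefore only need to consider a call of Certify with two parts $J$. Each of them shares an endpoint with its cell $C$, say the left one. If $Z(J)$ is empty, $J$ has only one flank. Otherwise $Z(J)=Z(C)\cap J$ implies $\inf Z(J)=\inf Z(C)$, so the left flank of $J$, if there is one, is a flank of $C$. Hence each of the two parts causes at most one call. ∎

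We can now prove our first main result.

**Theorem 11.** *The visible faces of a terrain with $n$ faces can be computed deterministically in $O\big(n\,2^{\sqrt{2\log n}}\log^4 n\big)$ time. In the standard view, this is achieved by a comparison algorithm.*

*Proof.* By Proposition 2 it suffices to find the visible segments in a sequence of $n$ segments. Let $M:=2^Ln\alpha(n)$. We compute all cells in $O(M\log n)$ time by Proposition 6, and then we run Algorithm 1.

Flanks and core witnesses do not depend on $W$. So within iteration $k$ we may execute all calls of the same recursion depth $g\in\{0,\dots,k\}$ together. By Lemma 10, a cell of level $k$ gives rise to at most $2^g$ calls of depth $g$, and their indices have level at most $k-g$. Each call needs the infima and suprema of at most two sets $Z(J)$. Such a set is empty if $f_C=-\infty$. Otherwise it is the solution set of the query $(\pi(t),f_C,J)$, whose level is at most $k-g-1$.

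These queries have weight at most $2^k$ per cell of level $k$, and hence total weight $O(M)$ by Proposition 6. Since $W$ is complete up to level $k-1$, Lemma 8 applies.

A cell of level $k$ leads to $O(2^k)$ witnesses. Thus $|W|=O(LM)$, and all expiries take $O(LM\log^2 n)$ time. There are $O(L^2)$ pairs $(k,g)$, so the applications of Lemma 8 take total time
$$O\big(L^3(LM+M\alpha(n)\log n)\log n\big)=O\big(2^Ln\,\alpha(n)^2\log^{7/2}n\big).$$

Finally, $s_j$ is visible if and only if the query formed by $j-1$, the line of $s_j$ and the interior of its $x$-range has a solution. These $n$ queries have total weight at most $2^Ln$, and one more application of Lemma 8 answers them.

The time bound follows from $2^L\le2\cdot2^{\sqrt{2\log n}}$. All interval endpoints are events, and every finite witness height is the value of a line at an event. So every geometric test is a comparison. ∎

## 4 A lower bound

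We construct a terrain with many horizontal ridges, each of which is only barely hidden at about $2^{\sqrt{2\log n}}$ places. A comparison algorithm will have to inspect all of these places.

### 4.1 Tents and probes

In this section $L\ge2$ is a free parameter. Let $r_d:=2^d$ for $d<L$, and let $r_L\ge2^L$ be an integer. Put $P_d:=r_1\cdots r_{d-1}$ and $Q:=r_1\cdots r_L$. Every $t\in\{0,\dots,Q-1\}$ has unique digits $0\le c_d(t)<r_d$ with $t=\sum_dc_d(t)P_d$.

Choose algebraically independent positive reals $w_1,\dots,w_L$ such that
$$w_d>1+2R_d,\qquad\text{where }R_d:=\sum_{i>d}r_iw_i.$$
Let $a_d(t):=(r_d-c_d(t))\,w_d$. For sign vectors $\sigma\in\{\pm1\}^L$ and $\nu\in\{\pm1\}^{d-1}$, define
$$x_\sigma(t):=\sum_{i=1}^L\sigma_ia_i(t),\qquad\mu_\nu(t):=\sum_{i<d}\nu_ia_i(t),\qquad h_d(t):=a_d(t)-\sum_{i>d}a_i(t).$$
Note that $1<h_d(t)\le r_dw_d$. Two sign vectors that are consecutive in lexicographic order have the form
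$$\nu^{\mathrm l}:=(\nu,-1,+1,\dots,+1),\qquad\nu^{\mathrm r}:=(\nu,+1,-1,\dots,-1).$$
Their values $x_\sigma(t)$ are $\mu_\nu(t)-h_d(t)$ and $\mu_\nu(t)+h_d(t)$. In particular, $x_\sigma(t)$ increases with $\sigma$ in this order.

For every $d\in\{1,\dots,L\}$, every $\nu\in\{\pm1\}^{d-1}$ and every $t_0$ with $c_d(t_0)=0$, we create a *tent* $(\nu,t_0)$. Its half-width at height $z$ is
$$\rho(z):=h_d(t_0)-(z-t_0)\,w_d/P_d.$$
The tent consists of a *rising side* on the line $x=\mu_\nu(t_0)-\rho(z)$ and a *falling side* on the line $x=\mu_\nu(t_0)+\rho(z)$. Both segments start at height $t_0-1$ and extend beyond their crossing by a horizontal distance of $1/2$.

One tent fits $r_d$ different heights. Indeed, for $t=t_0+cP_d$ with an integer $0\le c<r_d$, only the $d$-th digit differs from that of $t_0$, and so
$$\mu_\nu(t)=\mu_\nu(t_0)\qquad\text{and}\qquad\rho(t)=h_d(t).\tag{2}$$

The *probe* $q_t$ is the horizontal segment at height $t$ from $\min_\sigma x_\sigma(t)+1$ to $\max_\sigma x_\sigma(t)-1$. Its *junctions* are the $2^L-2$ points $(x_\sigma(t),t)$ with $\sigma$ non-constant. They lie in its relative interior.

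For $t=0,\dots,Q-1$ in turn, we list the sides of all tents with $t_0=t$ and then $q_t$. For each $d$ there are $2^{d-1}Q/r_d\le Q/2$ tents. Hence the resulting sequence $s_1,\dots,s_m$ has length $m\le(L+1)Q$.

**Lemma 12.** *Every junction of $q_t$ lies in the relative interior of one rising and one falling side that precede $q_t$. No other preceding segment passes through it or above it. Every other point of $q_t$ lies strictly below a relative interior point of a preceding side.*

*Proof.* Given $\nu\in\{\pm1\}^{d-1}$, let $t_0:=t-c_d(t)P_d$. By (2), the sides of the tent $(\nu,t_0)$ reach height $t$ at $x_{\nu^{\mathrm l}}(t)$ and $x_{\nu^{\mathrm r}}(t)$, and in between the tent is strictly higher. This proves the first and the last assertion.

For the second, note that earlier probes are lower than $q_t$. Suppose that a side of a tent $(\nu,t_0)$ with $t_0\le t$ passes through or above $(x_\sigma(t),t)$. Then
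$$D:=|x_\sigma(t)-\mu_\nu(t_0)|\le\max\{\rho(t),1/2\}\le r_dw_d.\tag{3}$$
Assume that $\sigma_ia_i(t)\ne\nu_ia_i(t_0)$ for some $i<d$, and take the least such $i$. Both numbers are integer multiples of $w_i$, so
$$D\ge w_i-R_i-\sum_{i<j<d}r_jw_j\ge w_i-2R_i+r_dw_d>r_dw_d,$$
contradicting (3).

Hence $\sigma_i=\nu_i$ and $c_i(t)=c_i(t_0)$ for all $i<d$. It follows that $t=t_0+cP_d$ for an integer $c\ge0$, and that
$$D=\Big|\sum_{i\ge d}\sigma_ia_i(t)\Big|\ge h_d(t)>1.$$
Now (3) gives $1<D\le\rho(t)\le(r_d-c)w_d$, so $c<r_d$. By (2) we get $D=h_d(t)$. Thus $\sigma=\nu^{\mathrm l}$ if the side is rising, and $\sigma=\nu^{\mathrm r}$ if it is falling. So it is one of the two sides found above. ∎

Lemma 12 survives every sufficiently small motion of the endpoints under which the three segments at each junction remain concurrent. Near a junction, the falling side covers the probe on the left and the rising side covers it on the right. All other requirements are strict inequalities on compact sets.

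### 4.2 Removing degeneracies and building the terrain

We give the rising side of a tent $(\nu,t_0)$ the *type* $\nu^{\mathrm l}$ and its falling side the type $\nu^{\mathrm r}$. The rising sides of a given type all have the same $\nu$ and are therefore parallel. The same holds for the falling sides.

Shift every side of type $\sigma$ horizontally by a tiny number $\theta_\sigma$, chosen so that all $\theta_\sigma$ and $w_d$ together are algebraically independent. The two sides at a junction have the same type. So the junction slides along its probe, and Lemma 12 remains true.

**Lemma 13.** *After this shift, the lines of $s_1,\dots,s_m$ are distinct. If three of them are concurrent, they belong to a probe, a rising side and a falling side. No four are concurrent.*

*Proof.* A side of type $\sigma$ of the tent $(\nu,t_0)$ lies on the line
$$x=\theta_\sigma+x_\sigma(t_0)-\sigma_d(z-t_0)\,w_d/P_d.$$
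Its intercept at $z=0$ determines $\sigma$, and its slope determines $d$. For $i\ne d$, the coefficient of $w_i$ in the intercept determines $c_i(t_0)$. So the lines are distinct.

Three concurrent lines are therefore pairwise non-parallel. They include at most one probe, and at most one rising and one falling side of each type. Suppose that some type $\sigma$ occurs exactly once. The intersection point of the other two lines has coordinates in the field generated by the $w_d$ and the other shifts. The equation above would put $\theta_\sigma$ in this field, a contradiction. Hence the triple consists of a probe and two opposite sides of the same type. Four concurrent lines would include three sides. ∎

We call the concurrent triples *critical*. Every junction has its own critical triple, but there may be others.

**Lemma 14.** *There is a terrain $T_0$ with $6m$ faces and with edges $e_1,\dots,e_m$, called ridges, such that the following holds in the standard view.*

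1. *The ridges appear in this order from front to back. Their images are slightly moved copies of $s_1,\dots,s_m$ that satisfy Lemmas 12 and 13.*
2. *Each ridge is the only far edge of some face, its front face.*
3. *Near the abscissa of any junction, all other edges stay below height $-1$.*
4. *Different edges have different lines, and only ridges have parallel lines. A line contains the image of a vertex only if its edge is incident to that vertex.*
5. *Three lines are concurrent only at the image of a vertex or if they form a critical triple. Different intersection points of lines have different abscissae.*

*Proof.* Move the endpoints of the segments slightly along their lines, so that none lies on a second line or has the abscissa of a junction. Place $s_j$ in the plane $y=2j-1$. This is the ridge $e_j$, with left endpoint $u_j$ and right endpoint $v_j$.

Add auxiliary vertices $g_0,\dots,g_m$, where $g_j$ has $y=2j$ and the abscissa of $g_{j-1}$ is strictly between those of $u_j$ and $v_j$. Add two more auxiliary vertices $A$ and $B$ with $y=m$, far to the left and far to the right. For $j=1,\dots,m$ we take the faces
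$$g_{j-1}u_jv_j,\quad g_ju_jv_j,\quad Ag_{j-1}u_j,\quad Au_jg_j,\quad Bg_{j-1}v_j,\quad Bv_jg_j.$$
If $A$ and $B$ are far enough away, their projections triangulate the convex quadrilateral $Ag_0Bg_m$. The face $g_{j-1}u_jv_j$ is the front face of $e_j$.

Every edge other than a ridge has an auxiliary endpoint, and no ridge endpoint has the abscissa of a junction. So property 3 holds once all auxiliary vertices are sufficiently low.

Now fix the images of the auxiliary vertices one at a time, each by a tiny motion. Consider the vertices and edges fixed so far. The new image should avoid the lines of these edges, all lines through two vertices or intersection points, and all parallels to these edges through vertices. This excludes finitely many lines. The new edges then have distinct lines, which meet each other only at the new vertex. Thus we obtain property 4 and the first half of property 5.

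Finally, replace the image $(x,z)$ of every vertex by $(x+\gamma z,z)$, keeping its $y$-coordinate. This preserves concurrence and parallelism. For all but finitely many $\gamma$, different intersection points get different abscissae. For tiny $\gamma$, the triangulation and properties 1–3 remain valid. ∎

### 4.3 Counting comparisons

Let $\delta>0$ be sufficiently small. We derive new terrains from $T_0$ by translating ridges vertically, which leaves the triangulation unchanged.

- In $T$, every side is raised by $\delta$ and every probe is lowered by $2\delta$.
- For a junction $p$ of $q_t$, the terrain $T_p$ is defined in the same way, except that $q_t$ is not moved and the two sides through $p$ are lowered by $\delta$ instead of raised.

**Lemma 15.** *For every junction $p$, the terrains $T$ and $T_p$ have different sets of visible faces. Every comparison distinguishes $T$ from $T_p$ for at most one $p$.*

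*Proof.* Consider a critical triple. One of its sides rises and the other falls, so the height of the crossing of their lines changes by a convex combination of their two displacements. In $T$ this crossing is therefore above the line of the probe.

The same holds in $T_p$ for every critical triple except that of $p$. If its probe is not $q_t$, the crossing drops by at most $\delta$, while the probe drops by $2\delta$. If its probe is $q_t$, then both of its sides are raised. This is because the lines of the two lowered sides meet the line of $q_t$ only at $p$, and no fourth line passes through $p$. For the triple of $p$, the crossing is below $q_t$.

By Lemma 12, every probe of $T$ lies strictly below the envelope of the preceding ridges, so its front face is hidden. In $T_p$, the probe $q_t$ is above all preceding ridges on a small interval near $p$. By Lemma 14(3) it is also above all non-ridge edges there. Hence its front face is visible, by the criterion in the proof of Proposition 2.

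For the second statement, note that comparisons of slopes have the same outcome in all our terrains, by Lemma 14(4). Events that differ in $T_0$ also keep their order. By Lemma 14(5), two events that coincide in $T_0$ come from the same point. There are three cases.

- The point is the image of a vertex. Then the events remain equal, by Lemma 14(4).
- Both events are given by the same pair of lines. Again they remain equal.
- The events are given by different pairs of a critical triple. Then their order depends only on whether the two sides cross above or below the probe.

Finally, consider the comparison of two lines at an event. If the lines are parallel, its outcome does not change. Otherwise the outcome is determined by their slopes and by the order of the event and their crossing.

Thus a comparison distinguishes $T$ from $T_p$ only if the lines it involves are exactly the three lines through $p$. ∎

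**Theorem 16.** *Every comparison algorithm that finds the visible faces of terrains with at most $n$ faces makes $\Omega\big(n\,2^{\sqrt{2\log n}}/\sqrt{\log n}\big)$ comparisons on some input. This also holds for the expected number of comparisons of a randomized algorithm with error probability at most $1/3$.*

*Proof.* Run the algorithm on $T$ and $T_p$ with the same random bits. With probability at least $1/3$ both answers are correct, and hence different. In that case the run on $T$ contains a comparison that distinguishes $T$ from $T_p$. Summing over all junctions and using Lemma 15, the expected number of comparisons on $T$ is at least $Q(2^L-2)/3$.

For large $n$, choose $L$ maximal with $6(L+1)2^{L(L+1)/2}\le n$. Then choose $r_L$ maximal with $6(L+1)Q\le n$. This ensures $r_L\ge2^L$ and $Q\ge n/(12(L+1))$, and the terrains have at most $n$ faces. Moreover,
$$2^{L^2/2}\le n<6(L+2)\,2^{(L+1)(L+2)/2}\le2^{(L+4)^2/2}.$$
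So $\sqrt{2\log n}-4\le L\le\sqrt{2\log n}$, and the bound follows. ∎

## 5 Conclusions

The visible faces of a terrain can be listed, and hence counted exactly, in almost linear time, even when the visibility map has quadratic size. For comparison algorithms, the complexity is $n\,2^{\sqrt{2\log n}}$ up to a polylogarithmic factor. The lower bound does not cover algorithms that perform arbitrary arithmetic on the heights, and it remains open whether these can achieve $n\log^{O(1)}n$ time.
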